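\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, booktabs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{\bf\Large A short proof for the $(k+2,k)$-problem of\\ Brown, Erd\H{o}s and S\'{o}s with even $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f^{(r)}(n;s,k)$ be the largest size of an $n$-vertex $r$-graph with no $k$ edges on at most $s$ vertices. Wang and Zeng proved that $n^{-2}f^{(r)}(n;(r-2)k+2,k)$ tends to $\frac{1}{r^2-r}$ whenever $k\ge 4$ is even and $r\ge 2+\sqrt{\frac32k-4}$. The lower bound comes from known approximate Steiner systems of high girth, so the content of their theorem is the upper bound. We give a self-contained one-page proof of this bound in the whole range. It consists of one deletion step and one double count, which sharpens an argument of Letzter and Sgueglia.

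As a supplement, we give a short proof that the same limit holds for all even $k\geq 4$ and all $r\ge4$, a recent result of Chao, Huang and Liu.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets, called edges, on a finite set of vertices. We write $f^{(r)}(n;s,k)$ for the largest number of edges that an $n$-vertex $r$-graph can have if no $k$ of its edges lie within $s$ vertices. This function was introduced by Brown, Erd\H{o}s and S\'os~\cite{BES}, who proved that it is $\Omega(n^{t})$ and $O(n^{\lceil t\rceil})$, where $t=(rk-s)/(k-1)$.

If $t$ is not an integer, even the order of magnitude is unknown in general. For instance, the conjecture that $f^{(3)}(n;k+3,k)=o(n^2)$ has the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS} as its first case; see~\cite{CGLS} for approximate versions. If $t$ is an integer, the order is $n^t$ and one asks for the leading coefficient. For $t=2$ this is
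\[
\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;(r-2)k+2,k).
\]
The limit exists by theorems of Delcourt and Postle~\cite{DPlimit} for $r=3$ and Shangguan~\cite{Sh} for $r\ge4$.

Its value was first found for small $k$. The case $k=2$ follows from R\"odl's packing theorem~\cite{Ro}, and $k=3$ is due to Glock~\cite{Gl} and to Shangguan and Tamo~\cite{ST}. Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} settled $k=4$; Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} settled $k\in\{5,6,7\}$; and Pikhurko and Sun~\cite{PS} settled $k=8$ for $r\ge4$. The first result for all even $k$ is due to Letzter and Sgueglia.

\begin{theorem}[\cite{LS}]\label{thm:LS}
If $k\ge4$ is even and $r\ge 2+\sqrt2\,k^{3/2}$, then $\pi(r,k)=\frac1{r^2-r}$.
\end{theorem}

Wang and Zeng lowered the threshold to order $\sqrt k$. The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[\cite{WZ}]\label{thm:main}
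If $k\ge4$ is even and $r\ge 2+\sqrt{\frac32k-4}$, then $\pi(r,k)=\frac1{r^2-r}$.
\end{theorem}

The proof in~\cite{WZ} merges edges into clusters in two rounds, determines the structure of the large clusters, and then assigns weights to pairs of vertices. A second proof is contained in the work of Chao, Huang and Liu~\cite{CHL}, who treat all integer exponents $t\geq 2$ and obtain, in particular, the following.

\begin{theorem}[\cite{CHL}]\label{thm:all}
If $k\ge4$ is even and $r\ge4$, then $\pi(r,k)=\frac1{r^2-r}$.
\end{theorem}

They grow a subgraph from each diamond (two edges sharing exactly two vertices), control the overlaps of these subgraphs, and prove that an auxiliary graph is acyclic. This shows that there are no more diamonds than pairs of vertices lying in no edge.

We show that in the range of Theorem~\ref{thm:main} this last inequality follows from a direct double count, with no clusters, weights or auxiliary graphs. The double count is the one used by Letzter and Sgueglia for Theorem~\ref{thm:LS}, and Lemma~\ref{lem:count}(a) below is theirs. We make two changes, each of which saves a factor of order $k$. First, they bound the number of diamonds on a given pair by $(k-2)^2$. We observe that the relevant diamonds are edge-disjoint, which gives $k/2-1$. Second, they use one diamond for each pair lying in $d\ge2$ edges, while we use all $\binom d2$. These changes give exactly the threshold of Wang and Zeng.

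Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:all} is a supplement, not needed for Theorem~\ref{thm:main}, in which we give a short proof of Theorem~\ref{thm:all}.

\section{Preliminaries}

Throughout, $k\ge4$ is even and $r\ge4$; the latter is implied by the hypothesis of Theorem~\ref{thm:main}. For a set $F$ of edges, $|F|$ is the number of its edges and $V(F)$ is their union. As in~\cite{LS,WZ}, a set of $\ell$ edges is an \emph{$\ell$-configuration} if it spans at most $(r-2)\ell+2$ vertices, and an \emph{$\ell^-$-configuration} if it spans at most $(r-2)\ell+1$ vertices.

A \emph{chain} is a sequence of distinct edges in which each edge after the first meets the union of its predecessors in at least two vertices. Thus the first $j$ edges of a chain form a $j$-configuration.

A \emph{diamond} is a set $\{e,f\}$ of two edges with $|e\cap f|=2$. Its \emph{diagonals} are the $(r-2)^2$ pairs $xy$ with $x\in e\setminus f$ and $y\in f\setminus e$. A pair of vertices is \emph{covered} if it lies in an edge, and \emph{uncovered} otherwise.

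\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Lower bound}

As in the earlier proofs, the lower bound is quoted from the literature. It is immediate from the following result of Glock, Joos, Kim, K\"uhn and Lichev and, independently, of Delcourt and Postle~\cite{DPmatch}.

\begin{lemma}[{\cite[Theorem 1.1]{GJKKL}}]\label{lem:lower}
For fixed $r$ and $k$ and $n\to\infty$, there is an $n$-vertex $r$-graph with $(1-o(1))\binom n2/\binom r2$ edges that contains no $\ell$-configuration with $2\le\ell\le k$.
\end{lemma}

\subsection{Upper bound}

We prove, using no outside result, that for every $n$,
\begin{equation}\label{eq:upper}
f^{(r)}(n;(r-2)k+2,k)\le \binom n2\Big/\binom r2+k^2n.
\end{equation}

\subsubsection{Deleting blocks}

For $2\le\ell<k$, write $k=a\ell+s$ with $1\le s\le\ell$. A \emph{block} of size $\ell$ is an $\ell^-$-configuration that contains an $s$-configuration. Call an $r$-graph \emph{clean} if it contains no $k$-configuration and no block. Blocks and the next lemma are taken from~\cite[Theorem 2.3]{CHL}, and the cases needed in this section already appear in~\cite{LS}. We include the proof.

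\begin{lemma}\label{lem:clean}
An $n$-vertex $r$-graph with no $k$-configuration can be made clean by deleting at most $k^2n$ edges.
\end{lemma}

\begin{proof}
Delete blocks one at a time until none remains, and for each deleted block mark a vertex of an $s$-configuration in it. Suppose that $a+1$ deleted blocks have the same size $\ell$ and the same mark $v$. Each of them has at most $(r-2)\ell$ vertices other than $v$. So $a$ of them, together with the $s$-configuration of the remaining one, give $k$ edges on at most $(r-2)a\ell+(r-2)s+2=(r-2)k+2$ vertices, a contradiction. Hence at most $a\ell<k$ edges are deleted for each choice of $\ell$ and $v$.
\end{proof}

\begin{cor}\label{cor:chain}
In a clean $r$-graph, each edge of a chain after the first meets the union of its predecessors in exactly two vertices. In particular, two edges share at most two vertices, and an edge outside a diamond $D$ meets $V(D)$ in at most two vertices.
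\end{cor}

\begin{proof}
A chain with $\ell$ edges contains a $j$-configuration for every $1\leq j\le\ell$, so $\ell<k$. If one of the intersections had three or more vertices, the chain would be an $\ell^-$-configuration and hence a block.
\end{proof}

\subsubsection{Counting diamonds}

\begin{lemma}\label{lem:count}
In a clean $r$-graph,
\begin{enumerate}[label={\upshape(\alph*)}]
\item every diamond has at most $k-3$ covered diagonals;
\item every pair of vertices is a diagonal of at most $k/2-1$ diamonds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge that contains a diagonal of a diamond $D$ is not in $D$, so by Corollary~\ref{cor:chain} it meets $V(D)$ in that diagonal only. Thus $k-2$ covered diagonals would give $k-2$ distinct edges that extend $D$ to a chain with $k$ edges. This would be a $k$-configuration.

(b) Suppose that two distinct diamonds $\{e,f\}$ and $\{e,g\}$ have a common diagonal $xy$, say with $x\in e$. Then $y\notin e$ and $y\in f\cap g$. So $g$ contains three vertices of $e\cup f$, namely $y$ and two vertices of $e$, contrary to Corollary~\ref{cor:chain}. Hence the diamonds with diagonal $xy$ are pairwise edge-disjoint. Each has $2(r-2)$ vertices other than $x$ and $y$, so $k/2$ of them would form a $k$-configuration.
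\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $G$ be a clean $n$-vertex $r$-graph with $N$ diamonds and $U$ uncovered pairs. Since $(r-2)^2\ge\frac32k-4$, Lemma~\ref{lem:count}(a) shows that every diamond has at least
\[
(r-2)^2-(k-3)\ge k/2-1
\]
uncovered diagonals. By Lemma~\ref{lem:count}(b), counting these incidences gives $(k/2-1)N\le(k/2-1)U$. As $k\geq 4$, we get $N\le U$.

Let $d(p)$ be the number of edges containing the pair $p$. Two edges share at most two vertices, so $N=\sum_p\binom{d(p)}2$. Since $d\le1+\binom d2$ for every positive integer $d$,
\[
\binom r2|G|=\sum_{p\text{ covered}}d(p)\le\sum_{p\text{ covered}}\left(1+\binom{d(p)}2\right)=\binom n2-U+N\le\binom n2 .
\]
Together with Lemma~\ref{lem:clean}, this gives~\eqref{eq:upper} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

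If $k$ is large compared with $r$, all diagonals of a diamond may be covered. Like Chao, Huang and Liu~\cite{CHL}, we then pass to longer chains, keep about half of their edges in reserve, and show that the chains are linked in a tree-like way. The new ingredient is to choose the chains greedily, longest first. They are then edge-disjoint, so no analysis of shared edges is needed. We finish by weighting pairs, in the manner of~\cite{GKLPS}.

Let $G$ be a clean $n$-vertex $r$-graph, and put $R=\binom r2$ and $q=(r-2)^2$. By Lemmas~\ref{lem:lower} and~\ref{lem:clean}, it suffices to prove that $R|G|\le\binom n2$. Since $r\ge4$ and $3q-2R=(2r-3)(r-4)$, we have
\begin{equation}\label{eq:Rq}
R\ge6,\qquad q\ge4,\qquad 3q\ge2R.
\end{equation}

\subsection{Partition into chains}

Partition $G$ into chains, called \emph{pieces}, by repeatedly removing a longest chain from the remaining edges. An edge $g$ \emph{touches} a piece $A$ if $g\notin A$ and $|g\cap V(A)|\ge2$. In this case $|g\cap V(A)|=2$, by Corollary~\ref{cor:chain}.

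\begin{lemma}\label{lem:touch}
For every $L\ge1$, a piece $A$ is touched by at most $\max\{L-|A|,0\}$ edges from pieces of length at most $L$. In particular, an edge touches only pieces shorter than its own, and so edges from different pieces share at most one vertex.
\end{lemma}

\begin{proof}
If there are $m\ge1$ such edges, they extend $A$ to a chain $C$ of length $|A|+m$. The first piece to use an edge of $C$ was chosen while all of $C$ was available, so its length is at least $|A|+m$. It is therefore not $A$, and hence $|A|+m\le L$.
\end{proof}

The \emph{core} $A^\circ$ of a piece $A$ consists of its first $\lfloor|A|/2\rfloor+1$ edges.

\begin{lemma}\label{lem:core}
There are pairwise disjoint sets $Q(A)\subseteq\binom{V(A^\circ)}2$, one for each piece $A$, such that $|Q(A)|=R$ if $|A|=1$, and otherwise, with $j=|A^\circ|$,
\[
|Q(A)|=\binom{(r-2)j+2}2-1=j(R-1)+q\binom j2 .
\]
\end{lemma}

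\begin{proof}
The edge of a one-edge piece touches no piece, so it can keep all of its pairs. Join two of the other pieces if their cores share at least two vertices. Cores in different components share no pair, so consider a single component. List its pieces as $A_1,\dots,A_m$, where $A_1$ is a longest one and every later piece is joined to an earlier one. Put $h_i=\lfloor|A_i|/2\rfloor\ge1$, and let $T$ consist of the first $2h_i$ edges of $A_i$ for all $i$. Note that $T$ contains the cores.

We claim that $T$ contains an $s$-configuration for every even $s$ with $2\le s\le|T|$. Let $i$ be least with $2(h_1+\dots+h_i)\ge s$. If $i=1$, take the first $s$ edges of $A_1$. Suppose that $i\geq 2$. Each core after the first has at least two vertices in earlier cores, so $A_1^\circ\cup\dots\cup A_i^\circ$ is a $c$-configuration, where
\[
c=(h_1+h_i+2)+\sum_{1<b<i}(h_b+1)\le2(h_1+\dots+h_{i-1})+2\le s.
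\]
Here we used $h_i\le h_1$, the minimality of $i$, and the fact that $s$ is even. Now add the other edges of $T\cap(A_1\cup\dots\cup A_i)$ one at a time, following the order of each chain. Each brings at most $r-2$ new vertices, so we reach an $s$-configuration, as claimed.

Since $k$ is even, the claim gives $|T|<k$. Suppose that some core has at least three vertices in the union of the earlier cores. Then the same vertex count shows that $T$ is a $|T|^-$-configuration. When we write $k=a|T|+s$ with $1\le s\le|T|$, the number $s$ is even, so $T$ is a block by the claim. This is a contradiction. Thus at most one pair in $V(A_i^\circ)$ lies in the vertex set of an earlier core, and we obtain $Q(A_i)$ by discarding one pair.
\end{proof}

\subsection{Assigning weights}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Give each pair of vertices weight $1$. We share out this weight so that every piece $A$ receives at least $R|A|$, which implies $R|G|\le\binom n2$.

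Let $g$ be an edge outside the core of a piece $B$ with $|B|\in\{3,5\}$. Exactly $R-1$ pairs in $g$ are not contained in the union of the predecessors of $g$. Each of these pairs sends weight $1$ to $B$ if $|B|=3$, and weight $\frac12$ if $|B|=5$. In both cases $B$ gains $R-1$ in total. None of these pairs is in $Q(B)$. No pair is used for two edges $g$: this is clear within a piece, and follows from Lemma~\ref{lem:touch} for different pieces.

Next, for every piece $A$, each pair in $Q(A)$ sends its remaining weight to $A$. A pair in $Q(A)$ can have lost weight only through an edge $g$ that touches $A$, and each such edge affects at most one pair in $Q(A)$. If $|A|=1$, no edge touches $A$, so $A$ receives $R$. Otherwise, Lemma~\ref{lem:touch} with $L=5$ and $L=3$ bounds the total loss by
\[
\tfrac12\max\{5-|A|,0\}+\tfrac12\max\{3-|A|,0\}.
\]
Hence the pieces of lengths $2$ to $5$ receive at least the following weights.
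\begin{center}
\begin{tabular}{ccccc}
\toprule
$|A|$ & $2$ & $3$ & $4$ & $5$\\
\midrule
weight & $2(R-1)+q-2$ & $3(R-1)+q-1$ & $3(R-1)+3q-\frac12$ & $4(R-1)+3q$\\
\bottomrule
\end{tabular}
\end{center}
By~\eqref{eq:Rq}, each entry is at least $R|A|$. Finally, let $|A|\ge6$. Then $j=|A^\circ|\ge4$ and $|A|\le2j-1$. The piece receives $|Q(A)|$, and~\eqref{eq:Rq} gives
\[
|Q(A)|-R|A|\ge q\binom j2-(j-1)R-j\ge\frac R3(j-1)(j-3)-j\ge2(j-1)-j>0.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof in Section~\ref{sec:main} explains the threshold in Theorem~\ref{thm:main} through the identity
\[
\tfrac32k-4=(k-3)+(k/2-1).
\]
The first term counts the diagonals that a diamond may lose to other edges, and the second counts the diamonds that may compete for one diagonal.

The condition $r\ge4$ cannot be dropped, since $\pi(3,k)>\frac16$ for every even $k\ge4$ by~\cite{CHL}. That paper also determines $\pi(r,k)$ for odd $k$, which leaves the following.

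\begin{problem}
Determine $\pi(3,k)$ for even $k\ge8$.
\end{problem}

In the first open case it is known that $\frac3{16}\le\pi(3,8)\le\frac{5053}{26544}$; see~\cite{PS} and~\cite{BPSWZ}, respectively.

\end{document}
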